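\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\pb}{\bar p}
\newcommand{\dd}{\mathrm d}
\newcommand{\La}{\Lambda}

\title{Hook products on large partitions:\\ asymptotics in all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be the RSK shape of a uniform word of length $Np+k$ on $p$ letters. Adler, Borodin and van Moerbeke found the asymptotics of the probability that $\lambda_p\ge N$, and of the expected product of hook lengths over a strip of width $q-p$, for fixed $p,q,k$. We find the asymptotics when all four parameters vary freely. One elementary formula holds whenever an explicit quantity $\La$ tends to infinity. This covers all $k$ when $q-p\to\infty$ and, for $q=p$, every regime in which the probability tends to zero. For bounded $\La$ the answer is a Gaussian matrix integral or a Painlev\'e transcendent. The main tool is a maximum principle for Painlev\'e V.
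\end{abstract}

\tableofcontents

\section{Introduction}

Draw a word of length $M$ uniformly from the alphabet $\{1,\dots,p\}$. Let $\lambda$ be its RSK shape, with law $P^{M,p}$ and hook lengths $h_{ij}$. Throughout, $1\le p\le q<n$ and $k\ge1$ are integers, and
$$N=n-p,\quad \pb=n-q,\quad r=q-p,\quad m=pq,\quad M=pN+k .$$
We study
$$\cE_k=\E^{M,p}\Bigl(I_{\{\lambda_p\ge N\}}\prod_{i\le p,\ \pb<j\le N}h_{ij}\Bigr).$$
For $q=p$ this is the probability that the word contains the subsequence $p,\dots,1$ and that no $p-1$ weakly increasing subsequences cover more than $M-N$ letters. The main theorem of \cite{ABM} says that, for fixed $p,q,k$ and $n\to\infty$,
\begin{equation}\label{abm}
\cE_k\sim\frac{\sqrt p\,\prod_{i=1}^p(q-i)!}{(2\pi)^{(p-1)/2}}\binom{m+k-1}{k}\,n^{-(p^2-1)/2}.
\end{equation}
The binomial coefficient is the $k$th moment of $\frac12\chi^2_{2m}$, divided by $k!$.

Write $(n)_\lambda=\prod_{(i,j)\in\lambda}(n+j-i)$ and
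$$\cB=\prod_{i=1}^p\frac{(n-i)!}{(q-i)!},\qquad z_k=\sum_{\lambda\vdash k}\frac{s_\lambda(1^p)s_\lambda(1^q)}{(n)_\lambda},\qquad Z(x)=\sum_{k\ge0}z_kx^k .$$
Let $T$ be the sum of the squared moduli of the entries in a $p\times q$ corner of a Haar unitary matrix of size $n$. Let $W_1,\dots,W_p$ be the eigenvalues of $\Gamma\Gamma^*$, where $\Gamma$ is a standard complex Gaussian $p\times\pb$ matrix. We read $(y)_+^0$ as $I_{\{y>0\}}$. Our starting point is known.

\begin{proposition}[\cite{AM,FW}; {\cite[Proposition 1.1, Theorem 3.1]{ABM}}]\label{known}
One has $\cE_k=M!\,z_k/(p^M\cB)$ and $Z(x)=\E e^{xT}$. The expectation for a word of Poisson$(px)$ length is
\begin{equation}\label{pois}
\cL(x)=\cB^{-1}e^{-px}x^{pN}Z(x)=\E\prod_{i=1}^p(x-W_i)_+^r .
\end{equation}
For $p\le\pb$, the function $u=x\cL'/\cL$ satisfies the Painlev\'e V equation
\begin{multline}\label{PV}
x^2u'''+xu''+6xu'^2-4uu'-\bigl(x^2-2(n-2r)x+(n-2p)^2\bigr)u'\\
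+(x-n+2r)u-pr(x+n-2p)=0 .
\end{multline}
\end{proposition}

Our aim is to remove every restriction on $p,q,k$ from \eqref{abm}. For $w_*:=m/n<w<p$ put
$$a=w,\quad b=p-w,\quad c=q-w,\quad d=n-p-q+w,$$
$$\alpha=a+d,\qquad\beta=b+c,\qquad\rho=\sqrt{bc/ad}\in(0,1).$$
Define the following functions of $w$:
\begin{gather*}
\Phi=(\sqrt{ad}-\sqrt{bc})^2,\qquad X=\Phi'=(1-\rho)(\alpha+\beta/\rho),\qquad\kappa=wX-\Phi,\\
\La=\sqrt{(\beta+\alpha\rho^2)^2-4bc(1-\rho)^2},\qquad F_1=\frac1{12}\log\frac{pqN\pb}{n\,ad\,\La},
\end{gather*}
\begin{align*}
F_0={}&\kappa-\frac\Phi2-\frac{pN}2\log\Bigl(1-\frac\Phi{pN}\Bigr)-\frac{q\pb}2\log\Bigl(1-\frac\Phi{q\pb}\Bigr)\\
&+\frac12\Bigl(pq\log\frac{na}{pq}+p\pb\log\frac{nb}{p\pb}+qN\log\frac{nc}{qN}+N\pb\log\frac{nd}{N\pb}\Bigr).
\end{align*}
As $w$ goes from $w_*$ to $p$, the function $\La$ decreases from $n$ to $r$. Meanwhile $\kappa$ increases from $0$, to $\infty$ if $r\ge1$ and to $k_c=p^2+2p\sqrt{pN}$ if $r=0$. Given $k$, we evaluate these functions at the root of $\kappa(w)=k$. If $r=0$ and $k\ge k_c$, we set $\La=0$. Finally, let $\Gamma^*(y)=\Gamma(y)e^yy^{1/2-y}/\sqrt{2\pi}$.

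\begin{theorem}\label{main}
Along any sequence of quadruples $(p,q,n,k)$ with $\La\to\infty$,
\begin{equation}\label{formula}
\cE_k\sim\frac{M!}{p^M\cB}\cdot\frac{\Gamma^*(m+k)}{\Gamma^*(m)\Gamma^*(k)}\cdot\frac{e^{F_0+F_1}}{X^k\sqrt{2\pi wX}} .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If $q-p\to\infty$, then \eqref{formula} holds uniformly in $k\ge1$. If $q=p$, it gives the asymptotics of $P^{Np+k,p}(\lambda_p\ge N)$ along every sequence $(p,N,k)$ for which this probability tends to zero.
\end{corollary}

For the Poissonized expectation we obtain an error bound.

\begin{theorem}\label{poisson}
There are absolute constants $C,\La_1$ such that, for all $p,q,n$ and all $w$ with $\La\ge\La_1$,
$$|\log Z(X)-F_0-F_1|\le C\La^{-2}.$$
\end{theorem}

The order $\La^{-2}$ is optimal; see \eqref{infty}.

The next theorem treats the sequences left out by Theorem \ref{main}. There $r\le\La$ is bounded, so after passing to a subsequence $r$ is constant and one of the three cases below occurs. GUE matrices have density proportional to $e^{-\operatorname{Tr}H^2/2}$, and $F_{\rm TW}$ is the GUE Tracy--Widom distribution. Put
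$$x_c=(\sqrt p+\sqrt{\pb})^2,\qquad\sigma=x_c^{2/3}(p\pb)^{-1/6},\qquad\xi_0(y)=\frac{r^2}{4y^2}-2y,$$
$$\gamma(j)=\log\prod_{i<j}i!-\Bigl(\frac{j^2}2\log j-\frac{3j^2}4+\frac j2\log2\pi-\frac{\log j}{12}+\zeta'(-1)\Bigr).$$
For $r\ge1$, let $y_0:\mathbb R\to(0,\infty)$ be the inverse of $\xi_0$.

\begin{theorem}\label{critical}
Let $n\to\infty$, with $r$ fixed and $\La$ bounded.
\begin{enumerate}
\item[(i)] If $p$ is fixed and $\mathsf g_i$ are the eigenvalues of the traceless $p\times p$ GUE, then
$$\cE_k\sim\E\prod_{i=1}^p\bigl(k/p+\sqrt{M/p}\;\mathsf g_i\bigr)_+^r .$$
\item[(ii)] If $\pb$ is fixed, $x=\pb+k/p$, and $\mathsf g_i$ are the eigenvalues of the $\pb\times\pb$ GUE, then
$$\cE_k\sim e^{p^2r^2/(2M)}\,x^{r(p-\pb)}\,\E\prod_{i=1}^{\pb}\bigl(x-p-\sqrt p\;\mathsf g_i\bigr)_+^r .$$
\item[(iii)] Let $p,\pb\to\infty$. If $r=0$, then $\cE_k\sim F_{\rm TW}((M/p-x_c)/\sigma)$. If $r\ge1$, the Painlev\'e XXXIV equation
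\begin{equation}\label{P34}
y''=\frac{y'^2-r^2}{2y}+2\xi y+4y^2
\end{equation}
has a unique positive solution $y_r$ on $\mathbb R$ with $y_r/y_0\to1$ at $\pm\infty$, and \eqref{formula} holds with its right side multiplied by
\begin{equation}\label{corr}
e^{\gamma(r)}\Bigl(\frac\La r\Bigr)^{1/12}\exp\Bigl(-\int_\xi^\infty\!\dd\xi'\int_{\xi'}^\infty(y_r-y_0)\Bigr),
\end{equation}
where $\xi$ is defined by $\La^2=r^2+4y_0(\xi)^3$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{critical} thus cover every sequence with $n\to\infty$. We do not prove a rate of convergence in either. Our last statement shows exactly how far the chi-square law itself extends; with Stirling's formula it gives back \eqref{abm}.

\begin{proposition}\label{chi}
For all $p,q,n,k$,
$$\exp\Bigl(-\binom k2\frac{p+q}{n(m+1)}\Bigr)\le\frac{n^kz_k}{\binom{m+k-1}k}\le\prod_{j<k}\Bigl(1+\frac j{pn}\Bigr)^{-1}.$$
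Hence the middle term tends to $1$ if and only if $k(k-1)=o(pn)$.
\end{proposition}

For fixed $p$, the Gaussian limit of $\lambda$ is due to Tracy and Widom \cite{TW} and Johansson \cite{J}, and part (i) of Theorem \ref{critical} is a direct consequence. Likewise, part (iii) with $r=0$ follows from the known edge limit for Wishart matrices \cite{RRV}. For growing alphabets, Breton and Houdr\'e \cite{BH} treat the fluctuations of $\lambda_1$, and Houdr\'e and Ma \cite{HM} treat large deviations on the logarithmic scale.

The variable $T$ is the conductance of a chaotic cavity. The leading order of $\log Z$ for $q=p=n/2$ was found by a Coulomb gas method in \cite{VMB}. In that case Deift, Its and Krasovsky \cite{DIK} obtained the expansion to constant order, uniformly up to the edge, by Riemann--Hilbert analysis. Expansions to constant order for related Laguerre and Jacobi tails, at fixed ratios of the parameters, are in \cite{BSY,BCMS}. Painlev\'e XXXIV is known to govern such determinants at a soft edge \cite{WXZ,MC}. What is new here is the uniformity in all parameters and the passage to fixed word length.

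Two classical ideas enter the proofs: upper and lower solutions for singularly perturbed equations \cite{CH}, and Hayman's Stirling-type formula \cite{Hay}, which Bornemann \cite{Born} applied to increasing subsequences of permutations. Sections 2 and 3 prepare the maximum principle. Theorem \ref{poisson} is proved in section 4, Theorem \ref{main} and Proposition \ref{chi} in section 5, and the remaining statements in section 6. Until section 6, the letter $C$ denotes absolute constants.

\section{The limiting curve}

Put $G=\sqrt{ad}$, $H=\sqrt{bc}$, $Y=GH$ and $A=ad+bc$, so that $\Phi=A-2Y$. Primes on these functions denote $w$-derivatives. We have
$$G'=\frac\alpha{2G},\quad H'=-\frac\beta{2H},\quad G''=-\frac{(d-a)^2}{4G^3},\quad H''=-\frac{r^2}{4H^3},$$
and therefore
$$\Phi''=4+\frac{\alpha\beta}Y+\frac{(d-a)^2H}{2G^3}+\frac{r^2G}{2H^3}>0 .$$
With $\omega^2=2Y\Phi''$, this gives
\begin{equation}\label{La}
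\La^2=\rho^2\omega^2=r^2+2\alpha\beta\rho^2+8H^2\rho+(d-a)^2\rho^4 .
\end{equation}
Using $m=(a+b)(a+c)$, we also find
\begin{equation}\label{kappa}
\kappa=\frac{1-\rho}\rho\bigl(m-(1-\rho)w^2\bigr),\qquad nw-m=ad(1-\rho^2).
\end{equation}
Since $\Phi$ is strictly convex, $\kappa$ is increasing and $s=\log X$ is a coordinate. Set
$$U=\frac{\dd w}{\dd s}=\frac X{\Phi''},\qquad\theta=\frac U{2Y}=\frac X{\omega^2},\qquad E_0=\frac{U^2}{4Y},\qquad\Psi=Y^3\Phi''=\tfrac12G^4\La^2 .$$
Note that $UX=2E_0\omega^2$. Both $F_0$ and $F_1$ vanish at $w_*$, and we check in the Appendix that
\begin{equation}\label{dF}
\partial_sF_0=\kappa,\qquad\partial_sF_1=-\tfrac1{24}\partial_s\log\Psi=E_0 .
\end{equation}
Thus $\Psi$ decreases. As $G$ increases, $\La$ decreases, and
\begin{equation}\label{int}
\int_{-\infty}^s\frac{E_0}{\La^2}\,\dd s'\le\frac{G^4}{48}\int\frac{-\dd\Psi}{\Psi^2}\le\frac1{24\La^2}.
\end{equation}
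Finally, put
$$\mu_1=\beta\rho+\alpha\rho^2,\quad\mu_2=\beta+\alpha\rho^2,\quad\tau=\frac{\rho\La^2}{\mu_1\mu_2},\quad\frac1\ell=\frac1a+\frac1b+\frac1c+\frac1d=\frac{\mu_2}{H^2}.$$
The functions $\rho,\mu_1,\mu_2$ are decreasing, since $\alpha\rho^2=bc(1/a+1/d)$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] $\mu_1\mu_2\le\La^2\le r^2+2\mu_1\mu_2$, $\ bc/a\le\mu_1\le\La\le\mu_2$, and $\rho\le\tau\le1$.
\item[(b)] $\theta=(1-\rho)\mu_1/\La^2\le1/(\tau\omega)\le1/\La$, and $\tau U=2(1-\rho)\ell$.
\item[(c)] $U^2\le4w^3X/m$ and $E_0\le\sqrt{wX}/\La$.
\item[(d)] If $\phi$ is a fixed product of powers of $a,b,c,d,\rho,\tau,\omega$, then $|\phi_s|\le C\phi/\tau$ and $|\phi_{ss}|\le C\phi/\tau^2$. The first bound also holds for $X,U,E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $4H^2\le\beta^2$, we have $\mu_2^2\ge\La^2\ge\mu_2^2-\beta^2(1-\rho)^2\ge\mu_1\mu_2$. By \eqref{La}, $\La^2-r^2\le2\beta^2\rho+2\alpha\beta\rho^2+\alpha^2\rho^4\le2\mu_1\mu_2$. The rest follows from $bc/a=d\rho^2\le\mu_1\le\mu_2\le\mu_1/\rho$.

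(b) Use $\rho^2X=(1-\rho)\mu_1$, $\ \tau\omega=\La^3/(\mu_1\mu_2)$ and $Y\rho=H^2$.

(c) We have $\mu_2\ge c+bc/a=cp/a$, and likewise $\mu_2\ge bq/a$. So $\mu_1\mu_2^2\ge mH^4/a^3$, and
$$U^2/X=4Y^2X\rho^4/\La^4\le4H^4/(\mu_1\mu_2^2)\le4a^3/m .$$
For the second bound use $E_0=U\theta/2$ and $w\le\sqrt m$.

(d) By \eqref{La}, $\phi$ is built from $a,b,c,d$ and nonnegative constants by sums, products and powers. Hence $|\partial_w^j\phi|\le C\phi/\ell^j$ for $j=1,2$. Now use $\partial_s=U\partial_w$, $\tau U\le2\ell$, $X_s=X$ and $\tau\le1$.
\end{proof}

In particular $|\tau_s|\le C$. So there is an absolute $c_0\in(0,1)$ such that the interval $|s'-s|\le c_0\tau(s)$ lies in the range of $s$, and the functions in (d) vary on it by bounded factors. We use this freely.

\section{Painlev\'e V as a second order equation}

We first recall why Proposition \ref{known} holds in the whole range $q<n$. The formula for $\cE_k$ is the hook formula, and $Z=\E e^{xT}$ is the character expansion of the Harish-Chandra--Itzykson--Zuber integral. Passing to complementary projections replaces $(p,q)$ by $(\pb,N)$ and subtracts $p-\pb$ from $T$. For $p\le\pb$ one has $T=p-\sum s_i$, where $(s_i)$ has the Jacobi density
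\begin{equation}\label{jac}
\text{const}\cdot\prod_{i<j}(s_i-s_j)^2\prod_is_i^{\pb-p}(1-s_i)^r,\qquad0<s_1<\dots<s_p<1 .
\end{equation}
Rescaling and Selberg's integral then give \eqref{pois}.

Let $x=e^t$, let dots denote $t$-derivatives, and put $v=xZ'/Z$. In this section and the next, the functions of section 2 are evaluated at $w=v'(x)$. Put $E=\Phi-xw+v$.

\begin{lemma}\label{ode}
The map $t\mapsto w$ sends $\mathbb R$ onto $(w_*,p)$, with $\dot w>0$ and $E>0$. One has
\begin{equation}\label{sys}
\dot w^2=E(E+4Y),\qquad\frac{\dd E}{\dd w}=X-x,\qquad\ddot w=(X-x)(E+2Y)+2Y'E .
\end{equation}
Moreover $X/x\to n^2/(n^2-1)$ as $x\to0$. If $r\ge1$, then $X/x\to1$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The symmetry above exchanges $a$ and $d$ and preserves $b,c,E$, so we may assume $p\le\pb$. Let $R=A-xw+v$. Substituting $u=v-px+pN$ into \eqref{PV} gives
\begin{equation}\label{poly}
\ddot w=(A'-x)R-2(abcd)',\qquad\dot R=(A'-x)\dot w .
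\end{equation}
So $R^2-\dot w^2-4abcd$ is constant. At $x=0$ it equals $(ad-bc)^2=0$.

Under the law of $T$ tilted by $e^{xT}$ we have $w=\E_xT+x\operatorname{Var}_xT$. Hence $w>w_*$ and $\liminf_{x\to\infty}w\ge p$. By \eqref{jac}, $e^{-px}Z$ is the integral of a function that is jointly log-concave in $t$ and the $\log s_i$. Marginals of log-concave functions are log-concave \cite{P}, so $x(w-p)=\partial_t^2\log(e^{-px}Z)\le0$.

If $w=p$ at some time, then $\dot w=R=0$ and $\ddot w=2rp\pb$ there. This is impossible for $r\ge1$. For $r=0$, uniqueness for \eqref{poly} would force $w\equiv p$. Thus $w<p$, and $R$ never vanishes. So $R=\sqrt{\dot w^2+4Y^2}=E+2Y$, which gives the first and third equations in \eqref{sys}.

At a zero of $\dot w$ we have $\ddot w=2Y(X-x)$. A maximal interval $(t_1,t_2)$ on which $\dot w<0$ would be bounded, and would give
$$X(w(t_1))\le e^{t_1}<e^{t_2}\le X(w(t_2)).$$
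This contradicts the monotonicity of $X$, so $\dot w\ge0$. At a zero we would then have $\ddot w=0$ and, by \eqref{poly}, $\dddot w=-xR<0$, which is impossible. So $\dot w>0$ and $E>0$. The second equation in \eqref{sys} follows from $v'=w$.

As $x\to0$, $w-w_*\sim2x\operatorname{Var}T$. The values of $z_1,z_2$ give $\operatorname{Var}T=G(w_*)^2/(n^2-1)$, while $\Phi''(w_*)=n^2/(2G(w_*)^2)$. As $x\to\infty$, Watson's lemma gives an expansion $\cL=x^{pr}(1-rp\pb/x+\cdots)$, which may be differentiated. So $b\sim rp\pb/x^2$, while $X^2\sim rp\pb/b$.
\end{proof}

\section{A maximum principle and the Poissonized expectation}

By Lemma \ref{ode} we may regard $t$ as a function of $s$. Put
$$f=s-t=\log(X/x),\qquad g=t_s=1-f_s=U/\dot w>0,\qquad\chi=\sqrt{1+\theta^2/g^2}.$$
Then $E+2Y=2Y\chi$, and \eqref{sys} becomes
\begin{equation}\label{E}
E=\frac{2E_0}{g^2(1+\chi)},\qquad E_s=2E_0\omega^2(1-e^{-f}),
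\end{equation}
\begin{equation}\label{f}
f_{ss}=g^3\chi\omega^2(1-e^{-f})+gB,\qquad B=\frac{Y_s}{(1+\chi)Y}-\frac{U_s}U .
\end{equation}
By Lemma \ref{alg}(d), $|B|\le C/\tau$.

Let $h$ be either $\rho$ or $\tau$, and let $\Omega=h\omega$. For $h=\rho$ we have $\Omega=\La$. In both cases $h\le\tau$ and $\theta\le1/\Omega$.

\begin{lemma}\label{barrier}
There are absolute constants $\delta\in(0,c_0)$ and $L_0$ with the following property. Let $L\ge L_0$, let $\Omega\ge L$ on an interval $J$, and put $\bar f=\delta L^2h/\Omega^2$. Then $|\bar f_s|\le1/4$ on $J$. In the interior of $J$, the function $f-\bar f$ has no positive local maximum and $f+\bar f$ has no negative local minimum.
\end{lemma}

\begin{proof}
On $J$ we have $\bar f\le\delta h$. By Lemma \ref{alg}(d) we can fix $\delta$ so that $|\bar f_s|\le1/4$ and $|\bar f_{ss}|\le1/(4h)$. At a positive local maximum of $f-\bar f$ we have $3/4\le g\le5/4$ and $1-e^{-f}\ge\bar f/2$. Then \eqref{f} gives
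$$\frac1{4h}\ge f_{ss}\ge\frac{\delta L^2/5-C}h,$$
which is false for large $L$. Minima are treated in the same way, using $1-e^{-f}\le f$.
\end{proof}

Let $v_0(x)=\sup_w(xw-\Phi(w))$, so that $v_0(X)=\kappa$, and put $D=v(x)-v_0(x)$. By \eqref{dF},
\begin{equation}\label{D}
\log Z(X(w))-F_0(w)=\int_{-\infty}^{\log X(w)}D\,\dd t .
\end{equation}

\begin{lemma}\label{local}
Suppose that $|f|\le Kh/\Omega^2$ on $[s-h/\Omega,s]$, and that $\Omega(s)$ is large enough in terms of $K$. Then, at $s$,
$$f_s=O_K(\Omega^{-1}),\qquad Dg=E_0\bigl(1+f_s+O_K(\Omega^{-2})\bigr).$$
\end{lemma}

\begin{proof}
By the mean value theorem, $f_s=O_K(1/\Omega)$ somewhere in the interval. As long as $|f_s|\le1/2$, equation \eqref{f} gives $f_{ss}=O_K(1/h)$. So the bound on $f_s$ holds on the whole interval. By \eqref{E}, $Eg=E_0(1+f_s+O_K(\Omega^{-2}))$. Finally, if $X(w_0)=x$, then
$$E-D=\int_{w_0}^w(X-x)\,\dd w=O(UXf^2)=O_K(E_0\Omega^{-2}).\qedhere$$
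\end{proof}

\begin{proposition}\label{key}
There is an absolute $\La_0$ such that, wherever $\La\ge\La_0$,
$$|f|\le C\rho/\La^2,\qquad|f_s|\le C/\La\le\tfrac12,\qquad Dg=E_0\bigl(1+f_s+O(\La^{-2})\bigr).$$
\end{proposition}

\begin{proof}
Take $h=\rho$. We enlarge $L_0$ as needed below. By Lemma \ref{local}, it suffices to prove the first bound on $\{\La\ge4L_0\}$. So we may assume $n\ge4L_0$. As $s\to-\infty$, we have $\bar f\to\delta L^2/n^2$, while $f$ has a limit in $(0,2/n^2)$. Thus $|f|<\bar f$ near $-\infty$.

If $r\ge L_0$, take $L=L_0$ and $J=\mathbb R$. Since $f\to0$ at $+\infty$, Lemma \ref{barrier} gives $|f|\le\bar f$.

If $r<L_0$, take $L=2L_0$ and $J=(-\infty,s_2]$, where $\La(s_2)=L$. We must control the endpoint $s_2$. In the rest of the proof $\rho,b,c,\ell,U,X,Y,E_0$ denote values at $s_2$, and $w_2=w(s_2)$. There $\bar f=\delta\rho$. As $n\rho^2\le\mu_1\le L\le n/2$ and $r\le L/2$, Lemma \ref{alg} gives
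$$\rho U\ge(1-\rho)(1-r^2/L^2)\,\ell\ge\ell/5 .$$
Also $b/\ell\le4+2L$. Indeed, if $b\ge1/2$, then $b/\ell=\mu_2/c\le2+L/c$ with $c\ge1/2$. If $b<1/2$, then $b$ is the smallest of $a,b,c,d$, because $a+b=p$ and $b+d=\pb$ are at least $1$.

\smallskip\noindent\emph{Upper bound.} Suppose $f(s_2)>\delta\rho$. We show that $w$ would reach $p$. During the next $\delta\rho/2$ units of time $t$ we have $x\le Xe^{-\delta\rho/2}$, so \eqref{sys} gives $E\ge\delta\rho X(w-w_2)/4$. Since $G$ increases and $H$ is concave, $Y(w)\ge Y\cdot(p-w)/b$. Hence
$$\dot w^2\ge\frac{\delta\rho XY}b\,(w-w_2)(p-w).$$
Since $w$ stays below $p$, it follows that $\delta\rho/2\le\pi\sqrt{b/(\delta\rho XY)}$. But $XY=UL^2/(2\rho^2)$, so
$$\delta^3L^2\le40\pi^2b/\ell\le40\pi^2(4+2L).$$
This is false for large $L_0$. So $f(s_2)\le\bar f(s_2)$, and Lemma \ref{barrier} gives $f\le\bar f$ on $J$.

\smallskip\noindent\emph{Lower bound.} Suppose $f(s_2)<-\delta\rho$. Since $f_s<1$, we have $f\le-\delta\rho/2$ on $[s_2,s_2+\delta\rho/2]$. Integrate the second equation of \eqref{E} over this interval and use $E>0$. This gives $E(s_2)\ge\delta^2L^2E_0/C$. The first equation then gives $g(s_2)<1/2$ for large $L_0$, so $(f+\bar f)_s>0$ at $s_2$. Thus a negative minimum of $f+\bar f$ on $J$ cannot be at $s_2$, and Lemma \ref{barrier} gives $f\ge-\bar f$.
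\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Fix $w$ with $\La(w)$ large, and let $s_0=\log X(w)$. By Proposition \ref{key}, the solution of $t(s)=s_0$ satisfies $|s-s_0|\le C\rho/\La^2$. Change variables in \eqref{D} and integrate by parts:
\begin{align*}
\log Z(X)-F_0&=\int_{-\infty}^sE_0\bigl(1+f_s+O(\La^{-2})\bigr)\,\dd s'\\
&=F_1\big|_s+E_0f\big|_s+O\Bigl(\int_{-\infty}^sE_0\La^{-2}\,\dd s'\Bigr).
\end{align*}
By \eqref{dF} and Lemma \ref{alg}(d), $E_0\le C/\rho$. So $E_0f|_s$ and $F_1|_s-F_1|_{s_0}$ are $O(\La^{-2})$. Now apply \eqref{int}.
\end{proof}

\section{Words of fixed length and the chi-square law}

\begin{proof}[Proof of Proposition \ref{chi}]
By the Cauchy identity, the weights $s_\lambda(1^p)s_\lambda(1^q)$ with $\lambda\vdash k$ sum to $\binom{m+k-1}k$. They are the dimensions of the irreducible components of $\operatorname{Sym}^k(\mathbb C^p\otimes\mathbb C^q)$. Let the sum of all transpositions act on the factors $\mathbb C^p$. On the component $\lambda$ it acts by the scalar $\sum_{(i,j)\in\lambda}(j-i)$. Its normalized trace is $\binom k2$ times the value for $k=2$, which is $(p+q)/(m+1)$. The lower bound now follows from $n^k/(n)_\lambda\ge\exp(-\sum(j-i)/n)$ and Jensen's inequality.

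For the upper bound, write a standard complex Gaussian $p\times n$ matrix as $S^{1/2}\mathcal U$, where $\mathcal U$ consists of $p$ rows of a Haar unitary matrix independent of $S$. The squared norm of its first $q$ columns is Gamma$(m)$ distributed. Given $\mathcal U$ and $\operatorname{Tr}S$, its mean is $T\operatorname{Tr}S/p$, and $\operatorname{Tr}S$ is Gamma$(pn)$ distributed. By Jensen's inequality, $(m)_k\ge p^{-k}(pn)_k\,\E T^k$, with rising factorials. Since $\E T^k=k!\,z_k$, this is the upper bound. The last assertion uses $(p+q)/(m+1)\le2/p$.
\end{proof}

\begin{lemma}\label{llt}
Let $V(x)=xv'(x)$. If $m\to\infty$, $V(x)\to\infty$ and $k-v(x)=o(\sqrt{V(x)})$, then
$$z_k\sim Z(x)\,x^{-k}\big/\sqrt{2\pi V(x)} .$$
\end{lemma}

\begin{proof}
Let $\mathsf K$ take the value $j$ with probability $z_jx^j/Z(x)$. Its mean is $v$ and its variance is $V=\partial_t^2\log Z$.

Let $t_0$ be the time at which $\La(v')=\La_0$, with $t_0=\infty$ if there is none. Put $\tilde V(t)=e^tv'(e^{\min(t,t_0)})$. If $t_0<\infty$, then $r<\La_0$, so $p$ is large. In that case Lemma \ref{alg}(a) gives $0<p-v'\le\sqrt{p\La_0}$ for $t\ge t_0$. So $\tilde V/V\to1$ uniformly in $t$. For $t<t_0$, Proposition \ref{key} and Lemma \ref{alg}(c) give $\partial_t\log v'\le C\sqrt{V/m}$. Hence, for all $t\ne t_0$,
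$$|\partial_t\tilde V^{-1/2}|\le\tfrac12\tilde V^{-1/2}+Cm^{-1/2}.$$
Thus $V$ changes by a factor $1+o(1)$ when $t$ changes by $O(V^{-1/2})$. The moment generating function of $(\mathsf K-v)/\sqrt V$ therefore converges to the standard Gaussian one.

By \eqref{jac} and \cite{P}, $T$ has a log-concave density on $[0,\infty)$. For such a variable the sequence $\E T^j/j!$ is log-concave \cite{Bo}. So the law of $\mathsf K$ is log-concave. For log-concave laws on the integers with variance tending to infinity, the central limit theorem implies the local limit theorem \cite{Be}. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hat z_k$ be the product of the last two fractions in \eqref{formula}. We must show $z_k\sim\hat z_k$. Note that $n\ge\La\to\infty$. Passing to subsequences, there are three cases.

\smallskip\noindent\emph{Case A: $m,k\to\infty$.} Take $x=X$. Proposition \ref{key} and Lemma \ref{alg} give
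$$v'(X)-w=O(\rho U/\La^2)=o(w),\qquad v(X)-k=O(E_0)=o(\sqrt{wX}).$$
Also $wX\ge k\to\infty$, and the $\Gamma^*$ factors tend to $1$. Apply Lemma \ref{llt} and Theorem \ref{poisson}.

\smallskip\noindent\emph{Case B: $k$ bounded, $m\to\infty$. Case C: $m$ bounded.} Put $\epsilon=1-\rho$. In case B, \eqref{kappa} and $w^2\le m$ give $\epsilon\le k/m\to0$. In case C, the bound $\La\le\beta+bc/a+bc/d$ forces $w\to0$. Then $k^2\le m^2/\rho^2\sim mnw=o(n)$. So in both cases Proposition \ref{chi} gives $z_k\sim\binom{m+k-1}kn^{-k}$.

It remains to show the same for $\hat z_k$. By \eqref{dF}, $F_0-k\log X=-\int_0^k\log X\,\dd\kappa$. This gives the identity
\begin{equation}\label{ratio}
\frac{n^k\hat z_k}{\binom{m+k-1}k}=\exp\Bigl(F_1-\int_0^k\log\Xi\,\dd\kappa\Bigr)\,\frac{m+k}{\sqrt{mnw\,\Xi}},
\end{equation}
where, by \eqref{kappa},
$$\Xi:=\frac{X(m+\kappa)}{n\kappa}=\Bigl(1+\frac{\beta\epsilon}{n\rho}\Bigr)\Bigl(1+\frac{\rho\epsilon w^2}{m-\epsilon w^2}\Bigr).$$
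In both cases $\epsilon w^2=o(m)$ on the range of integration, so $\epsilon/\rho\le2k/m$ there. Hence
$$0\le\log\Xi\le\frac{4k}m\Bigl(\frac\beta n+\frac{\rho^2w^2}m\Bigr).$$
The right side is $O(k/m)$ in case B and $O(k/n)$ in case C. So the integral in \eqref{ratio} tends to $0$, and $\Xi\to1$.

Next, \eqref{kappa} gives $m+k\sim m/\rho$ and $m-\rho^2nw=(1-\rho^2)(m-bc)=o(m)$. So the last fraction in \eqref{ratio} tends to $1$. Finally, $w-w_*\le2\epsilon w$ is bounded, so
$$0\le F_1=\frac12\int_{w_*}^w\theta\,\dd w\le\frac{w-w_*}{2\La}\to0 .\qedhere$$
\end{proof}

\section{The critical range and Painlev\'e XXXIV}

We now prove Theorem \ref{critical}. Constants may depend on the fixed parameters and on the bound for $\La$.

\begin{proof}[Proof of (i)]
Since $\La\ge bc/a$, the root $w$ stays away from $0$. So \eqref{kappa} and the monotonicity of $\kappa$ give $k\ge\sqrt n/C$; this also holds if $k\ge k_c$. The vector $(\lambda_i-M/p)/\sqrt{M/p}$ converges in law to the ordered $(\mathsf g_i)$ \cite{TW,J}. On the event $\lambda_p\ge N$, the hook lengths in row $i$ of the strip are
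$$\lambda_i-N+O(1)=k/p+(\lambda_i-M/p)+O(1),$$
and they are at most $k+q$. Divide by $k^{pr}$ and pass to a subsequence on which $\sqrt M/k$ converges. By bounded convergence, both sides of (i) have the same positive limit.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $\alpha\ge w>p-\pb$ and $\alpha\rho^2\le\La$. So $X\ge(1-\rho)\alpha\ge p-C\sqrt p$. Since $\Phi\le p\pb$, it follows that $x\ge x_1:=p-C'\sqrt p$; this also holds if $k\ge k_c$.

All but $\pb$ of the $W_i$ vanish. For the others, $(W_i-p)/\sqrt p$ converges in law to $(\mathsf g_i)$, with bounded moments, by the central limit theorem for $\Gamma^*\Gamma$. So, for $x\ge p-O(\sqrt p)$,
\begin{equation}\label{gue}
\cL(x)\sim x^{r(p-\pb)}\,\E\prod_{i\le\pb}(x-p-\sqrt p\;\mathsf g_i)_+^r .
\end{equation}
Let $\hat\cL=x^{-pr}\cL$, an increasing function. The function $x\hat\cL'/\hat\cL=v-px+p\pb$ is decreasing, as $v'<p$. By \eqref{gue}, the ratio $\hat\cL(x_1)/\hat\cL(x_1-\sqrt p)$ is bounded. Hence $v-px+p\pb=O(\sqrt p)$ on $[x_1,\infty)$.

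At $x=\pb+k/p$ this says $v-k=O(\sqrt p)$, while $V\sim px$. Lemma \ref{llt} gives
$$\cE_k\sim\frac{M!\,e^{px}}{(px)^M\sqrt{2\pi px}}\,\cL(x).$$
Since $px=M-pr$ and $M\ge p^2/2$, the first factor is asymptotic to $e^{p^2r^2/(2M)}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $G_0=\sqrt{p\pb}$, $\ \nu=(p\pb/x_c)^{1/3}\to\infty$ and $\eta=\sigma/x_c$. Then
$$\eta=\nu/G_0\to0,\qquad\sigma\nu\eta=1,\qquad\nu=o(\min(p,\pb)).$$
Write $b=\nu y$. Expanding the formulas of section 2 gives, locally uniformly in $y\in(0,\infty)$,
\begin{equation}\label{scale}
\begin{gathered}
\rho\sim\eta y,\quad Y\sim G_0\nu y,\quad Y'\sim-G_0,\quad\mu_1\sim y^2/\nu,\quad\mu_2\sim2\nu y,\\
\La^2\to r^2+4y^3,\qquad(X-x_c)/\sigma\to\xi_0(y),\qquad\eta E_0\sim y^5/\La^4 .
\end{gathered}
\end{equation}
For the expansion of $X$, use $X=\alpha-\beta-\alpha\rho+\beta G/H$ and $\beta/H=2\sqrt{1+r^2/(4bc)}$. By monotonicity, bounded $\La$ means bounded $y$.

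\smallskip\noindent\emph{The case $r=0$.} For $k<k_c$ we have $k_c-k\le p(x_c-X)\le Cp\sigma$. As $pN+k_c=px_c$, the quantity $(M/p-x_c)/\sigma$ is bounded below. By \cite[Theorem 1.4]{RRV}, $(\max W_i-x_c)/\sigma$ converges in law to $F_{\rm TW}$ whenever $p,\pb\to\infty$. So $\cL(x_c+\sigma\xi)\to F_{\rm TW}(\xi)$. Now $P^{M,p}(\lambda_p\ge N)$ increases with $M$, and the Poisson fluctuations of the length have size $\sqrt{px_c}=o(p\sigma)$. The claim follows.

\smallskip
Now let $r\ge1$, so that $\La\ge1$. In steps 1--3 we take $w=v'(x)$, as in section 4.

\smallskip\noindent\emph{Step 1: a global bound.} On the half-line $\{\La\le\La_0+r\}$ we have $\rho\le C\eta$. At its left end $|f|\le C\eta$ by Proposition \ref{key}, and $f\to0$ at $+\infty$. At an interior positive maximum or negative minimum of $f$ we have $g=1$, and \eqref{f} gives $|1-e^{-f}|\le C\rho/\La^2\le C\eta$. So $|f|\le C\eta$ on the half-line. By Proposition \ref{key} and \eqref{scale}, the same bound holds on any compact range of $y$ for large $n$, with $C$ independent of that range.

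\smallskip\noindent\emph{Step 2: the right tail.} Take $h=\tau$ and $J=\{y\le y_1\}$, with $y_1$ a small constant. As $\mu_1\mu_2$ is decreasing, for large $n$ we have
$$\Omega=\La^3/(\mu_1\mu_2)\ge L:=r^3/(3y_1^3)\quad\text{on }J .$$
At $y=y_1$ we have $\Omega\le2L$, so $\bar f\ge\delta\tau/4\ge\delta\eta/(9y_1^2)$. For small $y_1$ this exceeds the bound of step 1. Lemma \ref{barrier} then gives $|f|\le\bar f$ on $J$.

By Lemma \ref{local}, there is a constant $y_2>0$ such that $D$ and $Dg$ lie in $[0,2E_0]$ for $y\le y_2$. There $E_0=Y\theta^2\le G_0H\mu_1^2\le C/\eta$. Moreover
\begin{equation}\label{tail}
\int_t^\infty D\,\dd t\le2\bigl(F_1(p)-F_1(w)\bigr)\le\frac16\log\frac\La r .
\end{equation}

\smallskip\noindent\emph{Step 3: the window.} Put $t=\log x_c+\eta\xi$ and regard $y$ as a function of $\xi$. By step 1, \eqref{scale} and monotonicity, on bounded $\xi$-intervals $y$ stays in a compact subset of $(0,\infty)$, and $|\xi-\xi_0(y)|\le C+o(1)$.

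By Proposition \ref{key} and \eqref{E}, $E=O(1/\eta)$ where $\La=\La_0+r$. Since $\dd E/\dd w=O(\sigma)$, the same holds on bounded $\xi$-intervals. Thus $E=o(Y)$, and \eqref{sys} becomes
$$y'^2=(4+o(1))\,\eta Ey,\qquad y''=2y\bigl(\xi-\xi_0(y)\bigr)+\frac{y'^2}{2y}+o(1).$$
By the Arzel\`a--Ascoli theorem, a subsequence converges to a positive solution of \eqref{P34} on $\mathbb R$ with $\xi-\xi_0(y)$ bounded. For such a solution $y/y_0\to1$ at $\pm\infty$.

This solution is unique. Indeed, $\psi=\sqrt y$ satisfies $\psi''/\psi=\xi-\xi_0(y)$. Given two solutions, at a positive maximum of $\log(\psi/\tilde\psi)$ the second derivative would be $\xi_0(\tilde y)-\xi_0(y)>0$. So $y\to y_r$.

Now $\partial_\xi(\eta D)\to y_0-y_r$ locally uniformly. By step 2 and \eqref{scale}, any limit of $\eta D$ vanishes at $+\infty$. Hence $\eta D\to\int_\xi^\infty(y_r-y_0)$. With \eqref{tail}, we get
\begin{equation}\label{lim}
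\int_t^\infty D\,\dd t-\int_\xi^\infty\!\dd\xi'\int_{\xi'}^\infty(y_r-y_0)\to0,
\end{equation}
uniformly for $\xi$ bounded below. Also $D=O(1/\eta)$ in this range.

\smallskip\noindent\emph{Step 4: conclusion.} Let $w$ again be the root of $\kappa(w)=k$. By \eqref{D},
$$\log Z(X)-F_0-F_1=\lim_{w\to p}\bigl(\log Z(X)-F_0-F_1\bigr)+\frac1{12}\log\frac{ad\,\La}{p\pb\,r}-\int_{\log X}^\infty D\,\dd t .$$
By \eqref{infty} the first term is $\gamma(r)+o(1)$, and $ad\sim p\pb$. With \eqref{scale} and \eqref{lim}, this shows that $Z(X)e^{-F_0-F_1}$ is asymptotic to \eqref{corr}. Finally, $v'(X)\sim w\sim p$, and
$$v(X)-k=D=O(G_0/\nu)=o(\sqrt{pX}).$$
Since $m,k\to\infty$, Lemma \ref{llt} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from $\La\ge q-p$. For the second, suppose the probability tends to $0$. Then $n\to\infty$, because for fixed $p,N$ the probability is at least its positive value at $k=0$. If $\La$ were bounded on a subsequence, the three proofs above would bound the probability away from $0$ on a further subsequence. So $\La\to\infty$, and Theorem \ref{main} applies.
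\end{proof}

\section{Appendix: the functions $F_0$ and $F_1$}

We verify \eqref{dF}. Since $(Y^2)'''=6A'$ and $\Psi=Y^3(4-2Y'')$,
$$\Psi'=12Y^2Y'-Y^2(Y^2)'''=-6XY^2 .$$
As $F_1=-\frac1{24}\log(\Psi/\Psi(w_*))$, this gives $\partial_sF_1=UXY^2/(4\Psi)=E_0$.

Next, $pN-\Phi=(\sqrt{ac}+\sqrt{bd})^2$ and $q\pb-\Phi=(\sqrt{ab}+\sqrt{cd})^2$, whence
$$X^2Y^2=\Phi\,(pN-\Phi)(q\pb-\Phi).$$
Partial fractions give
$$2\Phi\,\frac{Y'}Y=2\Phi'+\frac{pq}a-\frac{p\pb}b-\frac{qN}c+\frac{N\pb}d .$$
Inserting these two identities into $\kappa\,\dd\log X=\dd\kappa-\Phi\,\dd\log X$ yields $\dd F_0$.

Now let $r\ge1$ and $w\to p$, with $p,q,n$ fixed. Then $b\sim rp\pb/X^2$, $\Phi\to p\pb$ and $\kappa=pX-p\pb+o(1)$. So
\begin{align*}
F_0+F_1={}&pX-p\pb\log X-\tfrac32p\pb-\tfrac1{12}\log\frac{nr}{qN}\\
&+\tfrac12\bigl(n^2\log n+r^2\log r-q^2\log q-N^2\log N\bigr)+o(1).
\end{align*}
On the other hand, \eqref{pois} gives $\log Z(X)=pX-p\pb\log X+\log\cB+o(1)$. Using $n+r=q+N$ and $n^2+r^2-q^2-N^2=2p\pb$, we obtain
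\begin{equation}\label{infty}
\lim_{w\to p}\bigl(\log Z(X)-F_0-F_1\bigr)=\gamma(r)+\gamma(n)-\gamma(q)-\gamma(N).
\end{equation}
The Stirling series of the Barnes function gives $\gamma(j)\sim-1/(240j^2)$. Since $\La\to r$, taking $p,\pb\gg r\gg1$ shows that the error term in Theorem \ref{poisson} cannot be improved.

\end{document}
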